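# A short proof of the volume asymptotics for gravitational illumination bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glasgo and Werner proved that the volume derivative of the gravitational illumination body of a $C^2_+$ convex body is a multiple of its affine surface area. The multiple vanishes exactly in dimension three, where the next term involves the Pick invariant and the affine mean curvature. We give a short, self-contained proof of both results, including the fact that the centroid surface bounds a star body. The new tools are a one-line divergence identity and a monotonicity argument.

## 1. Introduction

Let $K\subset\mathbb R^n$, $n\ge2$, be a convex body of class $C^2_+$ with $0$ in its interior. Write $N$, $\kappa$ and $\mu$ for the outer unit normal, the Gauss curvature and the surface measure of $\partial K$. For $x\notin K$, let $V(x)$ be the volume and $g(x)$ the centroid of $\operatorname{conv}(K\cup\{x\})\setminus K$. For $\delta>0$ put
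$$
\Gamma_\delta=\{x: V(x)=\delta\},\qquad \Sigma_\delta=g(\Gamma_\delta).
$$
The set $\Gamma_\delta$ bounds Werner's illumination body [6]. The *gravitational illumination body* $I^\delta(K)$ of Glasgo and Werner [3] is the body bounded by $\Sigma_\delta$.

Let $d_s$ denote the volume of the symmetric difference, and let $\omega$ be the volume of the unit ball of $\mathbb R^{n-1}$. Set
$$
c_n=\frac12\Big(\frac{n(n+1)}{\omega}\Big)^{\frac2{n+1}},\qquad
\alpha_n=\frac{n-3}{n+3}\,c_n,\qquad
as(K)=\int_{\partial K}\kappa^{\frac1{n+1}}\,d\mu .
$$

**Theorem.** *Let $K$ be as above.*

**(a)** *For all small $\delta>0$ there is a continuous function $\lambda_\delta:\partial K\to(0,\infty)$ with $\Sigma_\delta=\{\lambda_\delta(p)p:p\in\partial K\}$. Thus $I^\delta(K)$ is a well-defined star body.*

**(b)** *For every $n\ge2$,*
$$
\lim_{\delta\to0}\frac{\operatorname{vol}(K)-\operatorname{vol}(I^\delta(K))}{\delta^{2/(n+1)}}=\alpha_n\,as(K),
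\qquad
\lim_{\delta\to0}\frac{d_s(K,I^\delta(K))}{\delta^{2/(n+1)}}=|\alpha_n|\,as(K).
$$
*In particular, $d_s(K,I^\delta(K))=o(\delta^{1/2})$ when $n=3$.*

**(c)** *Suppose that $n=3$ and that $K$ is of class $C^4_+$, with Pick invariant $J$ and affine mean curvature $H$. Then*
$$
\lim_{\delta\to0}\frac{d_s(K,I^\delta(K))}{\delta}=\frac1{12\pi}\int_{\partial K}|J-9H|\,\kappa^{1/4}\,d\mu .
$$
*Without the absolute value, the right side is the limit of $(\operatorname{vol}(K)-\operatorname{vol}(I^\delta(K)))/\delta$. For a ball this last limit is $-3$.*

### Previous work

Affine surface area was obtained as a volume derivative for floating bodies by Schütt and Werner [5], and for illumination bodies by Werner [6]. Recent extensions of the latter result are in [1, 2]. Zawalski [7] also considers $\Sigma_\delta$ and studies it in the plane.

The theorem above is due to Glasgo and Werner. Part (b) contains their main theorem [3, Theorem 3], and parts (a) and (c) contain their Theorems 2 and 4. I know of no proof other than theirs, which has the following steps.

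- For (a), they differentiate the centroid map in moving frames, prove that it converges to the identity in $C^1$, and apply degree and covering-space theory.
- For (b), they compute $I^\delta$ of a ball with incomplete Beta functions and prove inclusions between $K$ and $I^\delta(K)$. They construct integrable majorants separately for $n=2$, $n=3$ and $n\ge4$. They then find a pointwise limit by comparison with inner and outer balls, and apply dominated convergence.
- For (c), they expand the boundary of the illuminated region to three terms and integrate over that region.

### What is new

The contribution of this paper is a simpler proof, based on three changes.

1. We use affine coordinates whose axis is a ray from the origin. In them we compute the gauge of $g(x)$ directly, uniformly in $x$ and in the same way for all $n$. The ball computation, inclusions, majorants and comparison balls are not needed.
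2. One inequality, (11), shows that no ray from the origin contains the centroids of two different points of $\Gamma_\delta$. The centroid map is never differentiated.
3. An exact identity, (7), gives the factor $\frac{n-3}{n+3}$. For $n=3$ it cancels the leading term before any expansion is made. Part (c) then needs only a linear approximation, integrated over a round disc.

Our proof of (b) uses only $C^2_+$ regularity, also for $n=3$. The three-dimensional majorant in [3, Lemma 5] is proved for $C^4_+$ bodies.

The cone formula (1) is standard; see [1, §3]. Its local form (5) and the approximation of the weight by that of a paraboloid appear in [3, §5]. Radial integration over $\partial K$ is used as in [5, 6]. Identity (7) is an instance of the classical dilation trick behind virial and Pohozaev identities. No result of these papers is assumed. Apart from calculus and elementary convexity, we use only invariance of domain and the definition of the affine normal.

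## 2. The cone formula and radial coordinates

Write $|x|$ for the Euclidean norm, $\|x\|=\min\{s\ge0:x\in sK\}$ for the gauge of $K$, and $\hat x=x/\|x\|\in\partial K$ for the radial projection. Away from $0$, the gauge is as smooth as $\partial K$. For $p\in\partial K$ put
$$
h(p)=p\cdot N(p)>0,\qquad \psi(p)=\frac{\kappa(p)^{1/(n+1)}}{h(p)} .
$$
Positive constants $c,C$ depend only on $K$. **All $O$ and $o$ estimates are uniform in the boundary point.**

### The cone formula

Say that $y\in\partial K$ is *lit* by $x\notin K$ if $(x-y)\cdot N(y)>0$. These are the points where rays from $x$ enter the interior of $K$. The rays that meet $K$ but miss its interior lie in the boundary of a convex cone. So, up to a null set, $\operatorname{conv}(K\cup\{x\})\setminus K$ is the disjoint union of the open segments from $x$ to the lit points.

The map $(s,y)\mapsto x+s(y-x)$ has Jacobian $s^{n-1}(x-y)\cdot N(y)$. Integrating over $0<s<1$ gives
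$$
V(x)=\frac1n\int d\nu_x,\qquad (n+1)\,g(x)=x+n\,\frac{\int y\,d\nu_x(y)}{\int d\nu_x},
\tag{1}
$$
where $d\nu_x(y)=\big((x-y)\cdot N(y)\big)_+\,d\mu(y)$. In particular, $V$ and $g$ are continuous.

### The chart at $p$

Given $p\in\partial K$, choose a basis $e_1,\dots,e_{n-1}$ of the tangent space in which the second fundamental form has matrix $h(p)I$. Give the point
$$
(1-z)\,p+\sum_i v_ie_i
$$
the coordinates $(v,z)\in\mathbb R^{n-1}\times\mathbb R$. The line through $0$ and $p$ is then the axis $v=0$. The Gram determinant of the $e_i$ is $h^{n-1}/\kappa$. Hence Lebesgue measure is $\sigma\,dv\,dz$, where
$$
\sigma=h\,(h^{n-1}/\kappa)^{1/2}=\psi(p)^{-(n+1)/2}.
$$

Near $p$, the body is given by $z\ge f(v)$, where
$$
f(0)=0,\qquad \nabla f(0)=0,\qquad D^2f(0)=I. \tag{2}
$$
The frames $(p,e_1,\dots,e_{n-1})$ form a compact set. Apply the implicit function theorem to the gauge, with the frame as a parameter. It shows that $f$ is defined on a ball of fixed radius. It also shows that the derivatives of $f$ up to order two (four, if $K$ is $C^4_+$) are jointly continuous in $v$ and the frame. So all Taylor remainders below are uniform.

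The $z$-derivative of the gauge is continuous and equals $-1$ at $p$. The gauge equals $1$ at $(v,f(v))$. By the mean value theorem, a point $y$ with coordinates $(v,z)\to0$ therefore satisfies
$$
1-\|y\|=(1+o(1))\,\big(z-f(v)\big). \tag{3}
$$

Next, $(y-p)\cdot N(y)\ge c|y-p|^2$ for all $p,y\in\partial K$. For nearby points this follows from (2) in the chart at $y$. For the other pairs it follows from strict convexity and compactness. If $y$ is lit by $x$, then $(y-p)\cdot N(y)<(x-p)\cdot N(y)$, and so
$$
|y-p|^2\le C\,|x-p|. \tag{4}
$$

Thus a point $x$ close to $p$ lights only points in the chart at $p$. If $x$ has coordinates $(a,-t)$, then $d\nu_x=\sigma w\,dv$, where
$$
w(v)=\big(t+f(v)+(a-v)\cdot\nabla f(v)\big)_+ .
$$
Indeed, the bracket is the signed coordinate volume spanned by $x-y$ and the coordinate tangent vectors of the graph at $y=(v,f(v))$. Extend $w$ by zero outside the chart, and write $\langle F\rangle=\int Fw\,dv\big/\int w\,dv$. In coordinates, (1) becomes
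$$
V(x)=\frac\sigma n\int w\,dv,\qquad
g(x)=(v_g,z_g)=\frac{\big(a+n\langle v\rangle,\ -t+n\langle f\rangle\big)}{n+1}. \tag{5}
$$

## 3. The position of one centroid

Let $x=(1+t)p$ with $t\downarrow0$, and use the chart at $p$, so that $a=0$. With the Euler operator $E=v\cdot\nabla$, we have
$$
w=(t-q)_+,\qquad q=Ef-f .
$$
Put $w_0=(t-|v|^2/2)_+$. By (4), both $w$ and $w_0$ are supported in a ball $|v|\le C\sqrt t$. On this ball, (2) gives
$$
f=\tfrac12|v|^2+o(t),\qquad q=\tfrac12|v|^2+o(t),\qquad Eq=D^2f(v)[v,v]=|v|^2+o(t).
$$
In particular $w=w_0+o(t)$ there. The function $w_0$ is even, and its integral is $\int_0^t\omega(2s)^{(n-1)/2}ds$. Hence
$$
\int w\,dv=(1+o(1))\,\frac{\omega\,(2t)^{(n+1)/2}}{n+1},\qquad \langle v\rangle=o(\sqrt t). \tag{6}
$$

The vector field $w^2v$ is $C^1$ with compact support. Its divergence is $w\,\big((n-1)(t-q)-2Eq\big)$, and this has integral zero. We obtain the exact identity
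$$
(n-1)\,t=\big\langle (n-1)\,q+2Eq\big\rangle. \tag{7}
$$
The right side equals $(n+3)\langle f\rangle+o(t)$. So (5) and (6) give
$$
v_g=o(\sqrt t),\qquad
z_g=\frac1{n+1}\Big(\frac{n(n-1)}{n+3}-1\Big)t+o(t)=\frac{n-3}{n+3}\,t+o(t).
$$
Since $f(v_g)=o(t)$, formula (3) yields
$$
1-\|g(x)\|=\frac{n-3}{n+3}\,t+o(t). \tag{8}
$$

We now impose $V(x)=\delta$. The convex hulls of $K$ and $(1+t)p$ increase strictly with $t$, and $V(x)\to\infty$ as $|x|\to\infty$. So $\Gamma_\delta$ is compact and meets every ray from $0$ exactly once. It is therefore homeomorphic to $\partial K$.

By (5) and (6), $c_nV(x)^{2/(n+1)}=(1+o(1))\,t/\psi(p)$ as $t\to0$. Together with monotonicity in $t$, this shows that $t\to0$ uniformly on $\Gamma_\delta$ as $\delta\to0$, and that
$$
t=(1+o(1))\,c_n\,\psi(p)\,\delta^{2/(n+1)}\qquad\text{for }x=(1+t)p\in\Gamma_\delta. \tag{9}
$$

## 4. Proof of (a) and (b)

Put $\rho=\delta^{1/(n+1)}$ and let $x\in\Gamma_\delta$. By (4) and (9), the point $x$ and all points lit by it lie within $O(\rho)$ of $\hat x$. By (1), so does $g(x)$. Radial projection is Lipschitz near $\partial K$. So for small $\delta$ the map
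$$
\Phi:\Gamma_\delta\to\partial K,\qquad \Phi(x)=g(x)/\|g(x)\|,
$$
is well defined and continuous, and
$$
|\Phi(x)-\hat x|=O(\rho). \tag{10}
$$

**Lemma 1.** *For small $\delta$, the map $\Phi$ is injective.*

*Proof.* Suppose that $\Phi(x)=\Phi(x')=p$. In the chart at $p$, let $x=(a,-t)$ and $x'=(a',-t')$, with weights $w$ and $w'$. By (10) and the remarks before it, both weights are supported in a ball $B=\{|v|\le C\rho\}$. Put
$$
b=a-a',\qquad u=w-w',\qquad \ell=t-t'+b\cdot\nabla f .
$$
The weights are the positive parts of two functions whose difference is $\ell$. Hence $u\ell\ge0$ and $|u|\le|\ell|$.

By (5), both weights have the same integral $W=n\delta/\sigma\ge c\rho^{n+1}$. Both centroids lie on the axis $v=0$. So (5) gives
$$
\int_B u\,dv=0,\qquad \int_B u\,v\,dv=-\frac Wn\,b .
$$

The function $\ell$ has a zero in $B$. Otherwise it has constant sign, say $\ell>0$. Then $u\ge0$, with strict inequality wherever $w'>0$, which contradicts $\int u=0$. Since $|\nabla\ell|\le C|b|$, it follows that $|u|\le|\ell|\le C\rho|b|$ on $B$.

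Finally, $\nabla f(v)-v=o(\rho)$ on $B$, and $B$ has volume $O(\rho^{n-1})$. Therefore
$$
0\le\int_B u\ell\,dv
=b\cdot\int_B u\,v\,dv+b\cdot\int_B u\,(\nabla f-v)\,dv
\le\Big(-\frac Wn+o(\rho^{n+1})\Big)|b|^2 . \tag{11}
$$
For small $\delta$ this forces $b=0$. Then $\ell$ is the constant $t-t'$, and it has a zero. So $x=x'$. ∎

**Proof of (a).** Both $\Gamma_\delta$ and $\partial K$ are topological $(n-1)$-spheres. By Lemma 1 and invariance of domain, the image of $\Phi$ is open in $\partial K$. It is also compact, and $\partial K$ is connected. So $\Phi$ is a homeomorphism, and (a) holds with $\lambda_\delta(p)=\|g(\Phi^{-1}(p))\|$. ∎

**Lemma 2.** *Let $F$ be continuous on $\partial K$, and let $\eta$ be a positive power of $\delta$. Suppose that $1-\|g(x)\|=\eta F(\hat x)+o(\eta)$ uniformly for $x\in\Gamma_\delta$. Then*
$$
\frac{\operatorname{vol}(K)-\operatorname{vol}(I^\delta(K))}{\eta}\to\int_{\partial K}Fh\,d\mu,
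\qquad
\frac{d_s(K,I^\delta(K))}{\eta}\to\int_{\partial K}|F|\,h\,d\mu .
$$

*Proof.* By (10) and the uniform continuity of $F$, we have $\lambda_\delta=1-\eta F+o(\eta)$ uniformly on $\partial K$. Hence $(1-\lambda_\delta^n)/(n\eta)\to F$ uniformly. The map $(s,p)\mapsto sp$ has Jacobian $s^{n-1}h(p)$. So the two numerators are $\frac1n\int(1-\lambda_\delta^n)\,h\,d\mu$ and $\frac1n\int|1-\lambda_\delta^n|\,h\,d\mu$. ∎

**Proof of (b).** By (8) and (9), Lemma 2 applies with $\eta=\delta^{2/(n+1)}$ and $F=\alpha_n\psi$. Since $\psi h=\kappa^{1/(n+1)}$, this is (b). ∎

## 5. Proof of (c)

Let $n=3$ and let $K$ be of class $C^4_+$. We return to the setting of Section 3, with $x=(1+t)p$. Write $r=|v|$ and
$$
f=\tfrac12r^2+P+Q+o(r^4),
$$
where $P$ and $Q$ are homogeneous polynomials of degrees three and four. Since $f$ is $C^4$, the operators $E$ and $E^2$ may be applied to this expansion term by term.

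Split $T=D^3f(0)$ into its trace $\tau$ and its trace-free part $A$:
$$
\tau_i=\sum_kT_{ikk},\qquad A_{ijk}=T_{ijk}-\tfrac14(\tau_iI_{jk}+\tau_jI_{ik}+\tau_kI_{ij}).
$$
This splitting is orthogonal. With $|\cdot|^2$ denoting the sum of the squared entries, it gives $|T|^2=|A|^2+\frac34|\tau|^2$. Also $|A|^2=4(A_{111}^2+A_{112}^2)$.

At $v=(\cos\theta,\sin\theta)$ we have
$$
P=\tfrac16(A_{111}\cos3\theta+A_{112}\sin3\theta)+\tfrac18(\tau_1\cos\theta+\tau_2\sin\theta).
$$
Denoting the mean over the unit circle by a bar, we get
$$
\overline{P^2}=\frac{|A|^2}{288}+\frac{|\tau|^2}{128},\qquad
\overline{Pv}=\frac{\tau}{16},\qquad
\overline Q=\frac{\Delta^2f(0)}{64}. \tag{12}
$$
The last formula is checked on monomials, using $\overline{v_i^4}=\frac38$ and $\overline{v_1^2v_2^2}=\frac18$.

### The centroid

For $n=3$, identity (7) reads $t=\langle q+Eq\rangle=\langle E^2f-f\rangle$. Substituting it in (5) gives
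$$
4z_g=3\langle f\rangle-t=\big\langle(4-E^2)f\big\rangle=-5\langle P\rangle-12\langle Q\rangle+o(t^2). \tag{13}
$$
The operator $4-E^2$ annihilates the quadratic part of $f$. This is what is special about dimension three.

It now suffices to linearize the weight. For real $\alpha,\beta$,
$$
\big|(\alpha+\beta)_+-\alpha_+-\beta\mathbf 1_{\{\alpha>0\}}\big|\le|\beta|\,\mathbf 1_{\{|\alpha|\le|\beta|\}} .
$$
On the disc $r\le C\sqrt t$, take $\alpha=t-r^2/2$ and $\beta=r^2/2-q=-2P+O(t^2)$. The right side is $O(t^{3/2})$, and it vanishes outside an annulus of area $O(t^{3/2})$. Hence
$$
w=w_0-2P\,\mathbf 1_{\{r^2<2t\}}+e,\qquad \int|e|\,dv=O(t^3),
$$
with $e$ supported in $r\le C\sqrt t$.

By (6), $\int w=(1+o(1))\pi t^2$. Odd terms integrate to zero, so polar coordinates give
$$
\begin{aligned}
\langle P\rangle&=-\frac{4\,\overline{P^2}}{t^2}\int_0^{\sqrt{2t}}r^7\,dr+o(t^2)=-8\,\overline{P^2}\,t^2+o(t^2),\\
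\langle Q\rangle&=\frac{2\,\overline Q}{t^2}\int_0^{\sqrt{2t}}\Big(t-\frac{r^2}2\Big)r^5\,dr+o(t^2)=\frac23\,\overline Q\,t^2+o(t^2),\\
\langle v\rangle&=-\frac{4\,\overline{Pv}}{t^2}\int_0^{\sqrt{2t}}r^5\,dr+o(t)=-\frac{\tau}{3}\,t+o(t).
\end{aligned}
$$
By (13), $z_g=(10\overline{P^2}-2\overline Q)\,t^2+o(t^2)$. By (5), $v_g=-\tau t/4+o(t)$, so $f(v_g)=|\tau|^2t^2/32+o(t^2)$. Now (3) and (12) give
$$
1-\|g(x)\|=\frac{t^2}{288}\Big(10|A|^2+\frac{27}2|\tau|^2-9\Delta^2f(0)\Big)+o(t^2). \tag{14}
$$

### The affine invariants

It remains to identify the bracket in (14). This is a standard computation, included for completeness.

We recall the definitions [4, Chapter II], normalized as in [3]. A transversal field $\xi$ along $\partial K$ determines a connection $\nabla^{\rm aff}$ and a bilinear form $G$ by
$$
D_XY=\nabla^{\rm aff}_XY+G(X,Y)\,\xi .
$$
The *affine normal* is the unique inward transversal field whose derivatives are tangent to $\partial K$ and which satisfies $|\det(X_1,X_2,\xi)|^2=\det\big(G(X_i,X_j)\big)$ for tangent vectors $X_1,X_2$. For this field,
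$$
H=-\tfrac12\operatorname{tr}D\xi,\qquad J=\tfrac18\,|\nabla^{\rm aff}G|_G^2 .
$$

In the chart at $p$, write $\psi$ for the constant $\psi(p)$, so that $\sigma=\psi^{-2}$. Subscripts on $f$ and $\phi$ denote partial derivatives. Let $X_i=\partial_{v_i}+f_i\,\partial_z$ be the coordinate tangent fields, and put
$$
\phi=\psi\,(\det D^2f)^{1/4},\qquad Z=(D^2f)^{-1}\nabla\phi,\qquad \xi=\phi\,\partial_z-\sum_kZ^kX_k .
$$
Since $\partial_iX_j=f_{ij}\,\partial_z$, we find
$$
\partial_i\xi=-\sum_k(\partial_iZ^k)X_k,\qquad G_{ij}=\frac{f_{ij}}\phi,\qquad \nabla^{\rm aff}_{X_i}X_j=G_{ij}\sum_kZ^kX_k .
$$
Moreover $|\det(X_1,X_2,\xi)|^2=\sigma^2\phi^2=\det(G_{ij})$. So $\xi$ is the affine normal, and
$$
2H=\operatorname{div}Z,\qquad
(\nabla^{\rm aff}G)_{ijk}=\frac{f_{ijk}}{\phi}-\frac{\phi_if_{jk}+\phi_jf_{ik}+\phi_kf_{ij}}{\phi^2}.
$$
In particular, $H$ and $J$ are continuous.

At $v=0$, the function $\log\det D^2f$ has value $0$, gradient $\tau$ and Laplacian $\Delta^2f(0)-|T|^2$. Hence, at $v=0$,
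$$
\phi=\psi,\qquad \nabla\phi=\frac\psi4\,\tau,\qquad \Delta\phi=\frac\psi4\Big(\Delta^2f(0)-|T|^2+\frac14|\tau|^2\Big).
$$
At the same point, $G=I/\psi$, $\nabla^{\rm aff}G=A/\psi$ and $\operatorname{div}Z=\Delta\phi-\tau\cdot\nabla\phi$. Therefore
$$
J(p)=\frac\psi8\,|A|^2,\qquad H(p)=\frac\psi8\Big(\Delta^2f(0)-|A|^2-\frac32|\tau|^2\Big). \tag{15}
$$

### Conclusion

By (15), the bracket in (14) equals $8(J-9H)/\psi$. By (9), $t^2=(1+o(1))\,3\psi^2\delta/\pi$ on $\Gamma_\delta$. So, uniformly for $x\in\Gamma_\delta$,
$$
1-\|g(x)\|=\frac{\delta}{12\pi}\,\big((J-9H)\,\psi\big)(\hat x)+o(\delta).
$$
Lemma 2 with $\eta=\delta$ gives both limits in (c).

For the ball of radius $R$ centred at $0$, we have $f=1-\sqrt{1-r^2}=\frac12r^2+\frac18r^4+O(r^6)$. Then (15) gives $J=0$ and $H=\psi=R^{-3/2}$. The signed limit is
$$
-\frac9{12\pi}\,R^{-3/2}\cdot R^{-1/2}\cdot4\pi R^2=-3 .
$$
This completes the proof of the theorem. ∎
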